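\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\op}[1]{\| #1 \|_{2}}
\newcommand{\Lp}[2][p]{\left\| #2 \right\|_{\mathsf{L}_{#1}}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}

\title{Optimal Noise Floor Recovery\\by Network Signflip Parallel Analysis}
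\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network signflip parallel analysis (NetFlipPA) chooses an embedding dimension by comparing the eigenvalues of a normalized adjacency matrix with the norms of randomly signflipped copies.
Hong and Cape showed that its cutoff recovers the spectral noise floor at rate $(\log n/n)^{1/2}$ for dense blockmodels with weak communities and comparable degrees.
This paper determines the optimal rate for arbitrary random graphs with independent edges.
If the effective degree $d_*$ is at least a constant times $\log n$, the cutoff equals the noise floor plus an explicit shadowing term, up to an error of order $(\log(en/d_*)/d_*)^{1/2}$ in units of the noise scale.
This rate is attained throughout the range from logarithmic to linear degree, so the condition $d_*/\log n\to\infty$ for consistency is sharp.
In the model of Hong and Cape the rate is $n^{-1/2}$, and this too is optimal.
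The main tool is a sharp two-sided estimate for the norm of a symmetric matrix with independent bounded entries and an arbitrary variance profile.
Its proof uses neither local laws nor comparison with Gaussian matrices.
\end{abstract}

\noindent\textbf{Keywords:} Parallel analysis, embedding dimension, inhomogeneous random graphs, matrix concentration.

% =========================
\section{Introduction}
\label{sec:intro}

Spectral embeddings describe each node of a network by a few coordinates, taken from the extreme eigenvectors of a matrix built from the edges.
Random variation in the edges also produces eigenvalues, and these fill out the spectrum up to a level known as the spectral noise floor.
A natural way to choose the number of coordinates is to keep the eigenvalues beyond that level.
The difficulty is that the noise floor depends on all the unknown edge probabilities.

Parallel analysis \cite{horn,buja} estimates the noise floor by randomizing the data.
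Building on signflip methods for principal component analysis \cite{hsd}, Hong and Cape \cite{hc} introduced a network version, NetFlipPA, for the normalized adjacency matrices of \cite{ali}.
Their main theorem states that the norm of the signflipped matrix is within $(\log n/n)^{1/2}$ of the noise floor, in every moment.
It concerns blockmodels in which all degrees are of order $n$ and the community weights differ from one by $O(n^{-1/2})$.
They name sparse graphs, stronger degree heterogeneity, and strong communities as directions for future work.
In this paper, we treat all three and find the best possible rate.

Our contributions are the following.
\begin{enumerate}
\item We analyze NetFlipPA for an arbitrary matrix of edge probabilities, any normalization exponent, any quantile, and any number of trials (Theorem~\ref{thm:main}).
The only assumption is that an effective degree $d_*$ is at least a constant times $\log n$; when the degrees are comparable, $d_*$ is of the order of the average degree.
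The cutoff exceeds the noise floor by an explicit deterministic amount, which accounts for the shadowing caused by strong signals.
The remaining error is of order
\[
\left(\frac{\log(en/d_*)}{d_*}\right)^{1/2}.
\]
In the setting of \cite{hc}, this improves $(\log n/n)^{1/2}$ to $n^{-1/2}$ (Corollary~\ref{cor:dcsbm}).

\item We prove matching lower bounds (Theorem~\ref{thm:optimal}).
For the normalized Laplacian, the rate above is attained at every effective degree between $C\log n$ and $n/C$.
In the setting of \cite{hc}, the rate $n^{-1/2}$ is attained for every nonzero normalization exponent.

\item We locate the norm of a symmetric matrix with independent centered entries bounded by $b$ (Theorem~\ref{thm:edge}).
If $\tau$ is the spectral edge predicted by free probability, then the expected norm lies between $\tau-Cb$ and $\tau+Cb\sqrt{\log(e+nb^2/\tau^2)}$.
The two-sided estimates of \cite{bcsv,bvh-univ} have an error of order $(b\tau^2\log^2 n)^{1/3}$ in this setting.
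\end{enumerate}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:method} recalls NetFlipPA.
Section~\ref{sec:theory} states the results.
Section~\ref{sec:related} relates them and their proofs to earlier work, and Section~\ref{sec:conclusion} lists the questions that remain.
All proofs are in the appendices.

% =========================
\section{Notation and Mathematical Preliminaries}
\label{sec:notation}

We write $M'$ for the transpose of $M$, and $M\circ M$ for its entrywise square.
The operator norm, Frobenius norm, largest Euclidean row norm, and largest absolute entry are $\op{M}$, $\|M\|_{\mathrm F}$, $\|M\|_{2,\infty}$, and $\|M\|_{\max}$.
The vector of ones is $\one$, an indicator is $\ind\{\cdot\}$, and $u_+=\max(u,0)$.
Reciprocals of vectors and inequalities between vectors are entrywise.
For a random variable, $\Lp{X}=(\E|X|^p)^{1/p}$, and $\|X\|_{\psi_2}$ is the sub-Gaussian norm.
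A symmetric matrix has \emph{independent entries} if those on and above the diagonal are independent.
The letters $c$ and $C$ denote positive constants whose values can vary, and $\asymp$ denotes equality up to such constants.

For a symmetric $n\times n$ matrix $V$ with nonnegative entries, define
\begin{equation}
\label{eq:tau}
\tau(V)\coloneqq\inf_{x\in(0,\infty)^n}\ \max_{i}\left\{\frac1{x_i}+(Vx)_i\right\}.
\end{equation}
This is Lehner's formula \cite{lehner,bbv} for the edge of the free model with variance profile $V$.
We use only the definition \eqref{eq:tau} and the elementary properties in Lemma~\ref{lem:tau}.

% =========================
\section{Network Signflip Parallel Analysis}
\label{sec:method}

Let $A\in\{0,1\}^{n\times n}$ be a symmetric adjacency matrix, with degree vector $d=A\one$, degree matrix $D=\diag(d)$, and $2m=d'\one$.
For $\alpha\in\R$, the normalized adjacency matrix is
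\begin{equation}
\label{eq:L}
L_\alpha\coloneqq\frac{(2m)^\alpha}{\sqrt n}\,D^{-\alpha}\Big(A-\frac{dd'}{2m}\Big)D^{-\alpha},
\end{equation}
where the rows and columns of isolated nodes are set to zero.
The case $\alpha=0$ is the modularity matrix, and $\alpha=1/2$ is a centered normalized Laplacian.

Throughout, $R$ is a symmetric matrix of independent uniform signs that is independent of the graph.
Given a number of trials $T$ and a level $\mathsf q\in[0,1]$, NetFlipPA \cite{hc} proceeds in three steps.
\begin{enumerate}
\item Draw independent copies $R^{(1)},\dots,R^{(T)}$ of $R$, and compute $\chi^{(t)}=\op{R^{(t)}\circ L_\alpha}$.
\item Let the cutoff $\bar\chi$ be the $\mathsf q$-quantile of $\chi^{(1)},\dots,\chi^{(T)}$.
\item Keep the eigenvalues of $L_\alpha$ that lie outside $[-\bar\chi,\bar\chi]$.
\end{enumerate}
Our object of study is the cutoff $\bar\chi$.

% =========================
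\section{Theoretical Guarantees}
\label{sec:theory}

Section~\ref{sec:model} introduces the model, and Section~\ref{sec:edge} states the random matrix estimate on which everything rests.
Sections~\ref{sec:approx} and~\ref{sec:flip} use it to remove the random degree normalization and to evaluate the effect of signflipping.
Section~\ref{sec:main} gives the main result, and Section~\ref{sec:optimal} shows that it is optimal.

\subsection{Inhomogeneous Random Graphs}
\label{sec:model}

Let $n\ge2$, let $P\in[0,1]^{n\times n}$ be symmetric with no zero row, and let $A$ have independent entries $A_{ij}\sim\operatorname{Bernoulli}(P_{ij})$.
No block structure or rank condition is imposed on $P$.
The population versions of the quantities in \eqref{eq:L} are
\[
\bar d\coloneqq P\one,\qquad 2\bar m\coloneqq\bar d'\one,\qquad Q\coloneqq\frac{\bar d\bar d'}{2\bar m},\qquad
w_i\coloneqq n^{-1/4}(2\bar m)^{\alpha/2}\,\bar d_i^{-\alpha}.
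\]
With $W=\diag(w)$, define the signal, the noise, and the noise variance profile by
\begin{equation}
\label{eq:SN}
S\coloneqq W(P-Q)W,\qquad N\coloneqq W(A-P)W,\qquad V_N\coloneqq\E[N\circ N].
\end{equation}
The \emph{noise floor} is $\op N$.
Its deterministic counterpart $\tau_N$ and the \emph{shadowing term} $\Delta$ are
\[
\tau_N\coloneqq\tau(V_N),\qquad \Delta\coloneqq\tau(V_N+S\circ S)-\tau_N\ \ge\ 0 .
\]
Finally, the scale of a row, the scale of an entry, and the \emph{effective degree} are
\begin{equation}
\label{eq:params}
\sigma^2\coloneqq\max_i\sum_j w_i^2w_j^2\,(P_{ij}+Q_{ij}^2),\quad
b\coloneqq\max_{i,j}w_iw_j\big(\ind\{P_{ij}>0\}+Q_{ij}\big),\quad
d_*\coloneqq\min\Big\{\min_i\bar d_i,\ \frac{\tau_N^2}{b^2}\Big\}.
\end{equation}
Since $\E(A_{ij}-Q_{ij})^2\le P_{ij}+Q_{ij}^2$, Lemma~\ref{lem:tau}(b) gives
\begin{equation}
\label{eq:scales}
b\sqrt{d_*}\ \le\ \tau_N\ \le\ \tau_N+\Delta\ \le\ 2\sigma .
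\end{equation}

\begin{assumption}
\label{assump}
The effective degree satisfies $d_*\ge C_0\log n$, where $C_0\ge2$ is a sufficiently large constant that depends only on $\alpha$ and on the order $p$ of the moment being bounded.
\end{assumption}

Under this assumption $1\le d_*\le n$, and we put
\[
r_n\coloneqq\left(\frac{\log(en/d_*)}{d_*}\right)^{1/2}.
\]

\begin{remark}[Comparable Degrees]
\label{rem:comparable}
Suppose that $\max_{i,j}P_{ij}\le1-c$ and $\max_i\bar d_i\le C\min_i\bar d_i$.
Then the weights $w_i$ are comparable, $Q$ has bounded entries, and $Q\one=\bar d$.
It follows that $\sigma\asymp\tau_N$ and $d_*\asymp2\bar m/n$.
Assumption~\ref{assump} thus asks only for a logarithmic average degree.
\end{remark}

\begin{remark}[Heterogeneous Degrees]
Severe heterogeneity is also allowed.
Take $\alpha=1/2$ and the Chung--Lu model, in which $P=Q$, with $\max_{i,j}P_{ij}\le1-c$.
Then $(V_N)_{ij}=(1-P_{ij})/n$, so $\sigma\asymp\tau_N\asymp1$ and $d_*\asymp(\min_i\bar d_i)^2/(2\bar m/n)$.
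The largest degree does not enter.
\end{remark}

\subsection{The Norm of a Matrix with Independent Entries}
\label{sec:edge}

Signflipping preserves second moments.
We therefore want to know how closely the second moments of a random matrix determine its norm.
The next theorem answers this question, and is proved in Appendix~\ref{app:edge}.

\begin{theorem}[Location of the Spectral Edge]
\label{thm:edge}
Let $H$ be a symmetric $n\times n$ matrix with independent entries satisfying $\E H_{ij}=0$ and $|H_{ij}|\le b$, and let $V=\E[H\circ H]$.
For every $t>0$ with $t\ge\tau(V)$,
\begin{equation}
\label{eq:edge}
\tau(V)-Cb\ \le\ \E\lmax(H)\ \le\ \E\op H\ \le\ t+Cb\sqrt{\log\Big(e+\frac{nb^2}{t^2}\Big)},
\end{equation}
where $C$ is a universal constant.
\end{theorem}

The entries need not be symmetrically distributed, and $V$ is arbitrary.
The lower bound is free of the dimension.
So is the upper bound in the dense case $b\asymp\tau(V)/\sqrt n$.
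Both error terms are needed: a star with $k$ edges and random signs has $\op H=\sqrt k$ and $\tau(V)=\sqrt k+1$, and Appendix~\ref{app:optimal} gives matrices that attain the logarithmic term.

\subsection{Signal-Plus-Noise Approximation of the Signflipped Norm}
\label{sec:approx}

Replacing the observed degrees in \eqref{eq:L} by their expectations turns $L_\alpha$ into $S+N$.
The next theorem bounds the effect of this replacement on the signflipped norm.

\begin{theorem}[Removal of the Random Normalization]
\label{thm:approx}
For any $\alpha\in\R$ and $p\ge1$, under Assumption~\ref{assump},
\[
\Lp{\op{R\circ L_\alpha}-\op{R\circ(S+N)}}\le C\sigma r_n,
\]
where $C$ depends only on $\alpha$ and $p$.
\end{theorem}

It is important that we compare the two norms rather than bound the norm of the difference.
The latter is governed by the largest relative error among the $n$ degrees, which is the source of the factor $\sqrt{\log n}$ in \cite{hc}.
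The proof, in Appendix~\ref{app:approx}, shows that the few nodes with atypical degrees barely move the spectral edge.

\subsection{Influence of Signflipping on the Signal and the Noise}
\label{sec:flip}

Signflipping converts the signal into additional noise with variance profile $S\circ S$.
Theorem~\ref{thm:edge} therefore evaluates both norms of interest.
The proof of the following statement is in Appendix~\ref{app:main}.

\begin{theorem}[Noise Floor and Shadowing]
\label{thm:flip}
For any $\alpha\in\R$ and $p\ge1$, under Assumption~\ref{assump},
\[
\Lp{\op N-\tau_N}+\Lp{\op{R\circ(S+N)}-\tau_N-\Delta}\le C\tau_Nr_n,
\]
where $C$ depends only on $p$.
Moreover, $\Delta\le2\|S\|_{2,\infty}$.
If $(P_{ij}-Q_{ij})^2\le\gamma P_{ij}(1-P_{ij})$ for all $i,j$, then also $\Delta\le\gamma\tau_N/2$.
\end{theorem}

\subsection{Main Result: Accuracy of the NetFlipPA Cutoff}
\label{sec:main}

Combining the last two theorems gives our main result, proved in Appendix~\ref{app:main}.

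\begin{theorem}[Noise Floor Recovery]
\label{thm:main}
Let $\alpha\in\R$ and $p\ge1$, and let $P$ be any matrix of edge probabilities satisfying Assumption~\ref{assump}.
For every $T\ge1$ and $\mathsf q\in[0,1]$,
\begin{equation}
\label{eq:main}
\Lp{\bar\chi-\op N-\Delta}\le C\sigma\left(\frac{\log(en/d_*)+\log T}{d_*}\right)^{1/2},
\end{equation}
where $C$ depends only on $\alpha$ and $p$.
\end{theorem}

Fix $T$, and suppose that $\sigma\asymp\tau_N$ and $d_*/\log n\to\infty$.
Theorems~\ref{thm:flip} and~\ref{thm:main} then show that $\bar\chi/\op N\to1$ in probability \emph{if and only if} $\Delta/\tau_N\to0$.
In the setting of Remark~\ref{rem:comparable}, we have $\Delta\le2\|S\|_{2,\infty}\le C\tau_N\|P\|_{\max}^{1/2}$.
Hence shadowing vanishes in every sparse graph of this kind, however strong its communities are.
In dense graphs it can persist.
For two equal blocks with edge probability $p_1$ within and $p_2$ between them, and $\bar p=(p_1+p_2)/2$, Lemma~\ref{lem:tau}(b) gives
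\[
\frac{\tau_N+\Delta}{\tau_N}=\left(1-\frac{(p_1-p_2)^2}{4\bar p(1-\bar p)}\right)^{-1/2}.
\]

We now specialize to the degree-corrected blockmodel of \cite{hc}, in which
\begin{equation}
\label{eq:dcsbm}
P_{ij}=q_iq_j\Big(1+\frac{M_{g_ig_j}}{\sqrt n}\Big),\qquad q_i\in[q_{\min},q_{\max}]\subset(0,1),\qquad |M_{g_ig_j}|\le M_{\max}.
\end{equation}
Here $g_i$ is the community of node $i$, the number of communities is arbitrary, and $q_{\min},q_{\max},M_{\max}$ are constants.
The noise matrix used in \cite{hc} is $\tilde N_\alpha=n^{-1/2}D_q^{-\alpha}(A-P)D_q^{-\alpha}$, with $D_q=\diag(q)$.

\begin{corollary}[Dense Blockmodels with Weak Communities]
\label{cor:dcsbm}
Under \eqref{eq:dcsbm}, for any $\alpha\in\R$ and $p\ge1$, and all sufficiently large $n$,
\[
\Lp{\op{R\circ L_\alpha}-\op{\tilde N_\alpha}}\le Cn^{-1/2},
\]
where $C$ depends only on $\alpha,p,q_{\min},q_{\max},M_{\max}$.
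The same holds for $\bar\chi$, with the bound $C(\log(eT)/n)^{1/2}$.
\end{corollary}

\subsection{Optimality}
\label{sec:optimal}

Neither rate can be improved.
The following lower bounds are proved in Appendix~\ref{app:optimal}.

\begin{theorem}[Matching Lower Bounds]
\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\alpha=1/2$.
There are universal constants $c,C>0$ with the following property.
Whenever $C\log n\le\delta\le n/C$, there is a matrix $P$ with $d_*\asymp\delta$ and $\sigma\asymp\tau_N\asymp1$ such that
\[
\Pr\left\{\op N-\op{R\circ L_{1/2}}\ \ge\ c\left(\frac{\log(en/\delta)}{\delta}\right)^{1/2}\right\}\ge\frac14 .
\]
\item[(b)] For every $\alpha\ne0$, there is a model of the form \eqref{eq:dcsbm} in which
$\E\big|\op{R\circ L_\alpha}-\op{\tilde N_\alpha}\big|\ge n^{-1/2}$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

Since $\Delta\ge0$, part (a) matches \eqref{eq:main} with $T=1$, for every $p$.
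Taking $\delta$ to be any large constant multiple of $\log n$ shows that consistency can fail unless $d_*/\log n\to\infty$.

% =========================
\section{Related Work}
\label{sec:related}

Our results connect randomized rank selection with nonasymptotic random matrix theory.
We discuss each in turn.

\subsection{Parallel Analysis}

Permutation-based parallel analysis was analyzed in \cite{dobriban}, and shadowing is discussed and mitigated in \cite{dobribanowen}.
Signflips were proposed in \cite{hsd} as a way to retain heterogeneous noise variances.
The closest work is \cite{hc}, from which we take the algorithm, the formulation in terms of moments, and the plan of separating normalization, signal, and noise.

The noise is handled in \cite{hc} by the local law of \cite{aek-univ}.
That law requires the solution of the quadratic vector equation to be bounded uniformly in $n$, whereas the bound obtained in \cite{hc} involves a function that itself depends on $n$.
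The distinction matters, because \eqref{eq:dcsbm} allows one node whose row variance is many times that of the others.
Such a row creates an outlier, and the norm then fluctuates on the scale $n^{-1/2}$ rather than $n^{-2/3}$; see the Gaussian example in \cite[Section~1.2.1]{bvh-ext}.
Our proof needs no such bound, so Corollary~\ref{cor:dcsbm} covers these profiles as well.

\subsection{Norms of Inhomogeneous Random Matrices}

Let $s^2$ be the largest row sum of the variance profile.
Upper bounds with leading term $2s$ are given in \cite{bvh,lvy,bbk}.
For symmetrically distributed entries, \cite{bvh-ext} obtains such bounds on the Tracy--Widom scale, and the effective dimension $nb^2/s^2$ already appears there.
These results do not locate the norm when $\tau(V)<2s$, as is typical under degree heterogeneity.

The correct leading term comes from intrinsic freeness \cite{bbv,bcsv} together with universality \cite{bvh-univ}; see also the one-sided Gaussian comparison in \cite{tropp}.
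The two-sided bounds of \cite{bcsv,bvh-univ} apply to far more general matrices than ours.
For the matrices considered here, their relative error is $(\log^4n/d_*)^{1/6}$.
They therefore require $d_*\gg\log^4n$, and give only about $n^{-1/6}$ for dense graphs.

Our upper bound starts from the completion of squares behind Lehner's formula \cite{lehner}.
Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{bknpw} recently developed this argument on bosonic and related Fock spaces, restricted to a bounded number of particles, and obtained variational intrinsic freeness bounds.
We work in the analogous Hoeffding decomposition.
Instead of bounding the number of particles, we weight each one by the solution of the quadratic vector equation at its endpoints, and we let the weights decay in time.
The conjugation by exponential weights is in the style of Combes and Thomas \cite{ct}, and the decaying parameter recalls Gross's proof of hypercontractivity \cite{gross}.
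To remove the ambient dimension from the logarithm, we integrate along a family of diagonal perturbations and use the $\ell^2$ bound of Ajanki, Erd\H{o}s, and Kr\"uger \cite{aek-qve}, which we reprove in Lemma~\ref{lem:tau}(d).
Our lower bound is a separate argument, based on the Schur complement and the Efron--Stein inequality.

% =========================
\section{Conclusion}
\label{sec:conclusion}

This paper determines the worst-case accuracy of the NetFlipPA cutoff for random graphs with independent edges.
The cutoff recovers the noise floor, up to an explicit shadowing term, at rate $(\log(en/d_*)/d_*)^{1/2}$.
The rate and the logarithmic degree threshold are both sharp.

Some questions remain.
The lower bounds are worst-case statements, and they do not cover $\alpha=0$.
For the modularity matrix, signflipping preserves much of the fluctuation of the degrees, so consistency might extend below the logarithmic threshold.
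For regular variance profiles, one expects the faster Tracy--Widom rate.
Finally, our results concern the cutoff and not the selected dimension.
Eigenvalues within the stated error of the noise floor may fall on either side of the cutoff, and finding the probability of selecting them would require a distributional theory.

% =========================
% =========================
\appendix

\section{Supporting Lemmas}
\label{app:lemmas}

The first lemma is Talagrand's concentration inequality for convex Lipschitz functions \cite[Theorem~5.2.16]{vershynin}, applied to two such functions of the entries.

\begin{lemma}
\label{lem:talagrand}
Let $H$ be symmetric with independent entries bounded by $b$ in absolute value, and let $F$ be $\op H$ or $\lmax(H)$.
Then $\|F-\E F\|_{\psi_2}\le Cb$ for a universal constant $C$.
In particular, $\Lp{F-\E F}\le C\sqrt p\,b$, and every median of $F$ is within $Cb$ of $\E F$.
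\end{lemma}

\begin{lemma}
\label{lem:tau}
Let $V$ and $\tilde V$ be symmetric $n\times n$ matrices with nonnegative entries.
\begin{enumerate}
\item[(a)] The function $\tau$ is nondecreasing in each entry, and $\tau(aV)=\sqrt a\,\tau(V)$ for $a>0$.
\item[(b)] If $s^2=\max_i(V\one)_i$, then $s\le\tau(V)\le2s$. If all row sums are equal, then $\tau(V)=2s$.
\item[(c)] $\tau(V+\tilde V)\le\tau(V)+\tau(\tilde V)$.
\item[(d)] If $\epsilon>0$ and $\lambda\ge\tau(V)+2\epsilon$, there is a positive vector $x$ such that
\[
1/x+Vx=\lambda\one,\qquad \max_ix_i\le1/\epsilon,\qquad \|x\|_2^2\le4n/\lambda^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:tau} by rescaling $x$.
For (b), a constant vector $x$ gives the upper bound.
If $1/x+Vx\le\lambda\one$, then $x\ge\one/\lambda$ and so $s^2/\lambda\le\lambda$, which gives the lower bound.
With equal row sums, the average over $i$ of $1/x_i+(Vx)_i$ equals that of $1/x_i+s^2x_i$, which is at least $2s$.
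For (c), given vectors $x$ for $V$ and $\tilde x$ for $\tilde V$, use the vector $1/(1/x+1/\tilde x)$, which is smaller than both.

For (d), choose $\bar x>0$ with $1/\bar x+V\bar x\le(\lambda-\epsilon)\one$.
On the set $0\le x\le\bar x$, the map $x\mapsto1/(\lambda\one-Vx)$ is nondecreasing and bounded above by $1/(\epsilon\one+1/\bar x)$.
Its iterates started from zero therefore increase to a fixed point $x$, with $0<x_i<\bar x_i$ and $x_i\le1/\epsilon$.
Subtracting the relations for $x$ and $\bar x$ gives $1/x-1/\bar x\ge V(\bar x-x)$, and hence
\[
\bar x_i-x_i\ \ge\ x_i^2\,\big(V(\bar x-x)\big)_i .
\]
Let $F_{ij}=x_iV_{ij}x_j$ and $z_i=(\bar x_i-x_i)/x_i>0$.
The last display says that $Fz\le z$.
As $F$ is symmetric with nonnegative entries, this implies $\op F\le1$.
Finally, $F\one=\lambda x-\one$, so $\lambda\|x\|_2\le2\sqrt n$.
\end{proof}

\begin{lemma}
\label{lem:quadratic}
Let $h$ be a vector with independent centered entries bounded by $b$, and let $B$ be a fixed symmetric matrix.
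Then $\Var(h'Bh)\le2b^2\,\E\|Bh\|_2^2$.
\end{lemma}

\begin{proof}
Put $v_j=\E h_j^2\le b^2$.
The variables $h_j^2-v_j$ and $h_jh_k$ for $j<k$ are uncorrelated, and $\Var(h_j^2)\le b^2v_j$.
Therefore
\[
\Var(h'Bh)=\sum_jB_{jj}^2\Var(h_j^2)+2\sum_{j\ne k}B_{jk}^2v_jv_k\le2b^2\sum_{j,k}v_jB_{jk}^2=2b^2\,\E\|Bh\|_2^2.\qedhere
\]
\end{proof}

% =========================
\section{Proof of Theorem~\ref{thm:edge}}
\label{app:edge}

Deleting the diagonal of $H$ changes $\lmax(H)$ and $\op H$ by at most $b$.
By Lemma~\ref{lem:tau}(a)--(c), it does not increase $\tau(V)$, and decreases it by at most $2b$.
We therefore assume throughout this appendix that $H$ has zero diagonal.

\subsection{An Exponential Moment Bound}

\begin{lemma}
\label{lem:mgf}
Let $Z$ be a deterministic diagonal matrix, let $s>0$, and let $x\in(0,1/s]^n$ satisfy
\begin{equation}
\label{eq:super}
1/x_i+(Vx)_i-Z_{ii}\le\lambda\qquad\text{for all }i.
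\end{equation}
Then, for every index $k$ and every $0\le\beta\le s/(32b^2)$,
\[
\E\big(e^{2\beta(H-Z)}\big)_{kk}\le\exp\left(1+2\beta(\lambda+2b)+\frac{1024\,b^4\beta^3}{s}\right).
\]
\end{lemma}

\begin{proof}
We regard $H$ as a bounded operator on the Hilbert space of square-integrable $\R^n$-valued functions $\phi$ of its entries, with inner product $\langle\phi,\psi\rangle=\E[\phi'\psi]$ and norm $\|\phi\|$.

\emph{Step 1: The Hoeffding decomposition.}
Each coordinate of $\phi$ has an orthogonal decomposition $\phi_i=\sum_\Gamma\phi_{i,\Gamma}$.
Here $\Gamma$ ranges over the edge sets of simple graphs on $\{1,\dots,n\}$, and $\phi_{i,\Gamma}$ depends only on $(H_e)_{e\in\Gamma}$ and has mean zero in each of these variables.
Write $f(i,\Gamma)=\Lp[2]{\phi_{i,\Gamma}}$.
For the edge $e=ij$, the expectation $\E[\phi_{i,\Gamma}H_{ij}\phi_{j,\tilde\Gamma}]$ vanishes except in two cases.
\begin{itemize}
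\item If $\Gamma$ and $\tilde\Gamma$ differ exactly in the edge $e$, its absolute value is at most $\sqrt{V_{ij}}\,f(i,\Gamma)f(j,\tilde\Gamma)$.
\item If $\Gamma=\tilde\Gamma$ and $e\in\Gamma$, its absolute value is at most $b\,f(i,\Gamma)f(j,\Gamma)$.
\end{itemize}
Both bounds follow from the Cauchy--Schwarz inequality.
In the first, we use that $H_{ij}$ is independent of the component whose edge set omits $e$.

\emph{Step 2: The weights.}
Let $\deg_\Gamma(l)$ be the degree of $l$ in $\Gamma$, and let $\mathcal M$ be the bounded operator that multiplies $\phi_{i,\Gamma}$ by
\[
\mathsf m(i,\Gamma)\coloneqq x_i+\sum_lx_l\deg_\Gamma(l).
\]
For $ij\in\Gamma$, we have
\[
\mathsf m(i,\Gamma)-\mathsf m(j,\Gamma\setminus ij)=2x_i,\qquad \mathsf m(i,\Gamma)-\mathsf m(j,\Gamma)=x_i-x_j .
\]
Fix $0\le\theta\le s/2$, and put $c_i=\cosh(2\theta x_i)\le\cosh1$.
We expand the following quadratic form by Step 1 and pair each term with its transpose, which gives
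\begin{equation}
\label{eq:form}
\langle\phi,e^{\theta\mathcal M}He^{-\theta\mathcal M}\phi\rangle
\le2\sum_ic_i\sum_\Gamma f(i,\Gamma)g(i,\Gamma)
+b\cosh(\tfrac12)\sum_\Gamma\ \sum_{(i,j):\,ij\in\Gamma}f(i,\Gamma)f(j,\Gamma).
\end{equation}
The last sum is over ordered pairs, and
\[
g(i,\Gamma)\coloneqq\sum_{j:\,ij\in\Gamma}\sqrt{V_{ij}}\,f(j,\Gamma\setminus ij).
\]

\emph{Step 3: Bounding the quadratic form.}
Define
\[
y_i^-\coloneqq\sum_{\Gamma:\,\deg_\Gamma(i)\le1}f(i,\Gamma)^2,\qquad
y_i^+\coloneqq\sum_{\Gamma:\,\deg_\Gamma(i)\ge2}f(i,\Gamma)^2,\qquad
\nu_i\coloneqq\sum_{j,\Gamma}\deg_\Gamma(i)f(j,\Gamma)^2,
\]
and $y_i=y_i^-+y_i^+$.
Then $\sum_iy_i=\|\phi\|^2$ and $\sum_ix_i\nu_i\le\langle\phi,\mathcal M\phi\rangle$.

When $\deg_\Gamma(i)\le1$, the sum defining $g(i,\Gamma)$ has at most one term.
When $\deg_\Gamma(i)\ge2$, we apply the Cauchy--Schwarz inequality and note that $\deg_\Gamma(i)\le2\deg_{\Gamma\setminus ij}(i)$.
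This yields
\[
\sum_{\Gamma:\,\deg_\Gamma(i)\le1}g(i,\Gamma)^2\le(Vy)_i,\qquad
\sum_{\Gamma:\,\deg_\Gamma(i)\ge2}g(i,\Gamma)^2\le2b^2\nu_i .
\]
Consider next the last double sum in \eqref{eq:form}.
The edges whose endpoints both have degree one form a matching, so they contribute at most $\|\phi\|^2$.
The other edges contribute at most
\[
2\sum_i\ \sum_{\Gamma:\,\deg_\Gamma(i)\ge2}f(i,\Gamma)\sum_{j:\,ij\in\Gamma}f(j,\Gamma)\le2\sum_i\sqrt{y_i^+\nu_i},
\]
by two applications of the Cauchy--Schwarz inequality.
Since $\sqrt2\cosh1+\cosh\frac12\le4$, the right side of \eqref{eq:form} is at most
\begin{align*}
&\sum_i\Big[2c_i\sqrt{y_i^-(Vy)_i}+8b\sqrt{y_i^+\nu_i}\Big]+2b\|\phi\|^2\\
&\qquad\le\sum_i\Big[\frac{c_i^2y_i^-}{x_i}+x_i(Vy)_i+\frac{y_i^+}{x_i}+16b^2x_i\nu_i\Big]+2b\|\phi\|^2\\
&\qquad\le\sum_iy_i\Big[\frac{c_i^2}{x_i}+(Vx)_i+2b\Big]+16b^2\langle\phi,\mathcal M\phi\rangle .
\end{align*}
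Because $2\theta x_i\le1$, we have $c_i^2\le1+6\theta^2x_i^2$, and so $c_i^2/x_i\le1/x_i+6\theta^2/s$.
The matrix $Z$ commutes with $\mathcal M$.
Thus \eqref{eq:super} gives
\begin{equation}
\label{eq:garding}
\langle\phi,e^{\theta\mathcal M}(H-Z)e^{-\theta\mathcal M}\phi\rangle
\le\Big(\lambda+2b+\frac{6\theta^2}{s}\Big)\|\phi\|^2+16b^2\langle\phi,\mathcal M\phi\rangle .
\end{equation}

\emph{Step 4: Letting the weights decay.}
Let $e_k$ be the $k$th standard basis vector.
For $0\le u\le\beta$, put
\[
\theta_u\coloneqq16b^2(\beta-u)\in[0,s/2],\qquad \phi_u\coloneqq e^{\theta_u\mathcal M}e^{u(H-Z)}e_k .
\]
The derivative of $\theta_u$ cancels the last term of \eqref{eq:garding}, so that
\[
\frac{d}{du}\|\phi_u\|^2
=2\langle\phi_u,e^{\theta_u\mathcal M}(H-Z)e^{-\theta_u\mathcal M}\phi_u\rangle-32b^2\langle\phi_u,\mathcal M\phi_u\rangle
\le2\Big(\lambda+2b+\frac{6\theta_u^2}{s}\Big)\|\phi_u\|^2 .
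\]
At the endpoints, $\|\phi_0\|^2=e^{2\theta_0x_k}\le e$ and $\|\phi_\beta\|^2=\E(e^{2\beta(H-Z)})_{kk}$.
Integrating over $[0,\beta]$ proves the lemma.
\end{proof}

\subsection{The Upper Bound}

Set
\[
\ell=\log(e+nb^2/t^2),\qquad\epsilon=8b\sqrt\ell,\qquad\lambda=t+2\epsilon,\qquad\lambda_1=\lambda+2b+\epsilon,
\]
and let $x$ be the vector from Lemma~\ref{lem:tau}(d).
For $s\ge\epsilon$, let $Z_s$ be diagonal with entries $(s-1/x_i)_+$, so that $Z_\epsilon=0$.
The vector with entries $\min(x_i,1/s)$ satisfies \eqref{eq:super} with $Z=Z_s$.
We apply Lemma~\ref{lem:mgf} with $\beta=\sqrt{\epsilon s}/(32b^2)$, for which $1024b^4\beta^2/s=\epsilon$.
If $\Pi_s$ is the spectral projection of $H-Z_s$ onto $(\lambda_1,\infty)$, this gives
\begin{equation}
\label{eq:projection}
\E(\Pi_s)_{kk}\le\E\big(e^{2\beta(H-Z_s-\lambda_1I)}\big)_{kk}\le e^{1-\beta\epsilon}=\exp\big(1-2\ell\sqrt{s/\epsilon}\big).
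\end{equation}

Now let $F(s)=\tr(H-Z_s-\lambda_1I)_+$ be the sum of the positive eigenvalues of $H-Z_s-\lambda_1I$.
This function is Lipschitz, vanishes for large $s$, and satisfies $F(\epsilon)\ge(\lmax(H)-\lambda_1)_+$.
The sum of the positive eigenvalues of a symmetric matrix $B$ is the maximum of $\tr(\Pi B)$ over orthogonal projections $\Pi$.
Hence $F(s)-F(s+u)\le\tr\big(\Pi_s(Z_{s+u}-Z_s)\big)$ for $u>0$, and for almost every $s$,
\[
-\frac{dF}{ds}(s)\le\sum_{k:\,sx_k\ge1}(\Pi_s)_{kk}.
\]
The set of indices in this sum is deterministic, and its size is at most $s^2\|x\|_2^2\le4ns^2/t^2$.
Integrating and using \eqref{eq:projection}, we find
\[
\E(\lmax(H)-\lambda_1)_+
\le\frac{4en\epsilon^3}{t^2}\int_1^\infty u^2e^{-2\ell\sqrt u}\,du
\le C\epsilon\,\frac{nb^2}{t^2}\,\ell e^{-2\ell}\le C\epsilon .
\]
The same estimate holds for $-H$.
Therefore $\E\op H\le\lambda_1+C\epsilon\le t+Cb\sqrt\ell$.

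\subsection{The Lower Bound}

Let $\Lambda=\lmax(H)$, let $\mu$ be a median of $\Lambda$, and put $\lambda=\mu+3b$.
Define the weight
\[
J\coloneqq\min\big\{1,\ (\mu+b-\Lambda)_+/b\big\},
\]
which satisfies $\E J\ge1/2$.
On the event $\{J>0\}$, the matrix $G=(\lambda I-H)^{-1}$ is positive definite with $\op G\le1/(2b)$.
We will use the vector
\[
x_i\coloneqq\E[JG_{ii}]/\E J
\]
in \eqref{eq:tau}, where products with $J$ are taken to be zero when $J=0$.

Fix $i$.
Let $H_{(i)}$ be $H$ with row and column $i$ removed, and let $h$ be column $i$ without its diagonal entry.
Write $\E_i$, $\Var_i$, and $\Cov_i$ for expectation, variance, and covariance given $H_{(i)}$.
By interlacing, the event $\mathcal A_i=\{\lmax(H_{(i)})<\mu+b\}$ contains $\{J>0\}$.
On $\mathcal A_i$, the matrix $B=(\lambda I-H_{(i)})^{-1}$ is positive definite with $\op B\le1/(2b)$.
On $\{J>0\}$, the Schur complement formulas read
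\[
1/G_{ii}=\lambda-h'Bh,\qquad G_{jj}=B_{jj}+G_{ij}^2/G_{ii}\quad(j\ne i).
\]
We also have $\sum_{j\ne i}V_{ij}B_{jj}=\E_i[h'Bh]$ and $\sum_jV_{ij}G_{ij}^2/G_{ii}\le b^2\op G\le b/2$.
Thus
\[
\frac1{G_{ii}}+\sum_jV_{ij}G_{jj}\le\lambda+\frac b2-\big(h'Bh-\E_i[h'Bh]\big).
\]
We multiply by $J/\E J$, take expectations, and apply Jensen's inequality to the first term, obtaining
\begin{equation}
\label{eq:lower}
\frac1{x_i}+(Vx)_i\le\lambda+\frac b2+2\,\E\Big[\ind\{\mathcal A_i\}\,\big|\Cov_i(J,h'Bh)\big|\Big].
\end{equation}

It remains to bound the covariance on $\mathcal A_i$.
Let $\omega=\E_i\|Bh\|_2^2$.
Lemma~\ref{lem:quadratic}, applied to $B$ and to $B^2$, gives
\begin{equation}
\label{eq:variances}
\Var_i(h'Bh)\le2b^2\omega,\qquad\Var_i\big(\|Bh\|_2^2\big)\le\omega/2 .
\end{equation}
If $\omega=0$ the covariance vanishes, so assume that $\omega>0$.
By Chebyshev's inequality, $\|Bh\|_2^2\le\omega/2$ has conditional probability at most $2/\omega$.
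Consequently,
\begin{equation}
\label{eq:inverse}
\E_i\big[(1+\|Bh\|_2^2)^{-1}\big]\le4/\omega .
\end{equation}

Let $u$ be a unit eigenvector of $H$ for $\Lambda$, and let $\check u$ be $u$ without its $i$th entry.
The eigenvalue equation gives $u_iBh=B(\Lambda I-H_{(i)})\check u$.
If $\Lambda\le\lambda$, the matrix $B(\Lambda I-H_{(i)})$ has its eigenvalues in $[0,1]$.
Hence $u_i^2\|Bh\|_2^2\le1-u_i^2$, that is,
\begin{equation}
\label{eq:mass}
u_i^2\le(1+\|Bh\|_2^2)^{-1}\qquad\text{whenever }\Lambda\le\lambda .
\end{equation}
Let $\Lambda^{(j)}$ and $J^{(j)}$ be the values obtained when $H_{ij}=H_{ji}$ is replaced by an independent copy.
Testing against $u$ shows that $\Lambda-\Lambda^{(j)}\le4b|u_iu_j|\le2b$.
If $J^{(j)}>J$, then $\Lambda^{(j)}<\mu+b$, and so $\Lambda<\lambda$.
The Efron--Stein inequality \cite[Theorem~3.1]{blm}, together with \eqref{eq:mass} and \eqref{eq:inverse}, now gives
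\[
\Var_i(J)\le\sum_{j\ne i}\E_i(J^{(j)}-J)_+^2\le16\,\E_i\big[u_i^2\,\ind\{\Lambda<\lambda\}\big]\le64/\omega .
\]
Combining this with \eqref{eq:variances} yields $|\Cov_i(J,h'Bh)|\le12b$.

By \eqref{eq:lower} and \eqref{eq:tau}, we conclude that $\tau(V)\le\mu+28b$.
Lemma~\ref{lem:talagrand} replaces the median by the mean, which completes the proof of Theorem~\ref{thm:edge}. \qed

\medskip
For later use, Theorem~\ref{thm:edge} and Lemma~\ref{lem:talagrand} together give, whenever $\tau(V)>0$,
\begin{equation}
\label{eq:twosided}
\Lp{\op H-\tau(V)}\le C\sqrt p\;b\sqrt{\log\big(e+nb^2/\tau(V)^2\big)} .
\end{equation}

% =========================
\section{Proof of Theorem~\ref{thm:approx}}
\label{app:approx}

We may assume that $p\ge2$.
We first prove a one-sided perturbation bound that loses a power of $n/d_*$, and then remove this loss by convexity.

\subsection{A One-Sided Perturbation Bound}

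\begin{lemma}
\label{lem:crude}
Let $n^{-1/2}\le a\le1$.
Let $Y$ be symmetric with independent entries, not necessarily centered, such that $|Y_{ij}|\le a$ and $\tau(\E[Y\circ Y])=1$.
Let $E$ be a symmetric random matrix and $\zeta\in[0,1]^n$ a random vector, both allowed to depend on $Y$, such that
\[
|E_{ij}|\le a(\zeta_i+\zeta_j),\qquad\Lp[p+2]{\zeta_i}\le n^{-1/2}.
\]
If $R$ is independent of $(Y,E,\zeta)$, then
\[
\Lp{\big(\op{R\circ(Y+E)}-1\big)_+}\le Ca\,(na^2)^{3/2},
\]
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $\kappa_0=na^2\ge1$, $V=\E[Y\circ Y]$, and $\hat V=(Y+E)\circ(Y+E)$.
Then
\[
\hat V_{ij}\le Y_{ij}^2+4a^2(\zeta_i+\zeta_j)\le9a^2 .
\]
Lemma~\ref{lem:tau}(d) provides a deterministic vector $x$ with $1/x+Vx=(1+2a)\one$ and $\|x\|_2^2\le4n$.
In particular, $\|x\|_1\le2n$, and so
\[
(\hat Vx)_i\le(Vx)_i+v_i+4a^2\zeta'x,\qquad\text{where}\quad
v_i\coloneqq\Big|\sum_j(Y_{ij}^2-V_{ij})x_j\Big|+8na^2\zeta_i .
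\]
Hoeffding's inequality and the assumption on $\zeta_i$ give $\Lp[p+2]{v_i}\le Ca^2\sqrt n=Ca\kappa_0^{1/2}$.

We modify $x$ so as to absorb the errors $v_i$.
Define
\[
\Xi\coloneqq\max_i\Big(v_i-\frac1{2x_i}\Big)_+,\qquad\hat x_i\coloneqq\Big(\frac1{x_i}+\Xi-v_i\Big)^{-1}.
\]
Then $0<\hat x_i\le2x_i$ and $\hat x_i-x_i=x_i\hat x_i(v_i-\Xi)\le2x_i^2v_i$.
Using $\hat x$ in \eqref{eq:tau} gives
\begin{equation}
\label{eq:tauhat}
\tau(\hat V)\le1+2a+\Xi+4a^2\zeta'x+18a^2\sum_jx_j^2v_j .
\end{equation}
The last two terms have $\mathsf L_p$ norms at most $8a\kappa_0^{1/2}$ and $Ca\kappa_0^{3/2}$.
For $\Xi$, we have
\[
\E\,\Xi^p\le\sum_i\E\big[v_i^p\,\ind\{2x_iv_i>1\}\big]\le4\sum_ix_i^2\,\E v_i^{p+2}\le Ca^p\kappa_0^{p/2+2}.
\]
Since $p\ge2$, it follows from \eqref{eq:tauhat} that $\Lp{(\tau(\hat V)-1)_+}\le Ca\kappa_0^{3/2}$.

Given $(Y,E)$, the matrix $R\circ(Y+E)$ has independent centered entries bounded by $3a$, with variance profile $\hat V$.
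The lemma follows by applying Theorem~\ref{thm:edge} with $t=\max\{1,\tau(\hat V)\}$ and Lemma~\ref{lem:talagrand}, both conditionally.
\end{proof}

\subsection{Separating Typical and Atypical Degrees}

From now on, constants may depend on $\alpha$ and $p$.
Write
\[
Y=S+N=W(A-Q)W,\qquad\tau_Y=\tau(\E[Y\circ Y])=\tau_N+\Delta,\qquad\kappa=en/d_* .
\]
If nodes $i$ and $j$ are not isolated, then
\begin{equation}
\label{eq:entries}
(L_\alpha)_{ij}=w_iw_j\big(\xi_i\xi_jA_{ij}-\gamma_i\gamma_jQ_{ij}\big),\qquad
\xi_i=\Big(\frac m{\bar m}\Big)^{\alpha/2}\Big(\frac{d_i}{\bar d_i}\Big)^{-\alpha},\quad
\gamma_i=\xi_i\,\frac{d_i}{\bar d_i}\Big(\frac m{\bar m}\Big)^{-1/2}.
\end{equation}
In this case $d_i/\bar d_i\in[n^{-1},n]$ and $m/\bar m\in[n^{-2},n^2]$.
With $K=4|\alpha|+5$, we therefore always have
\begin{equation}
\label{eq:trivial}
\|L_\alpha\|_{\mathrm F}\le n^Kb,\qquad\|Y\|_{\mathrm F}\le n^Kb .
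\end{equation}

Let $\eta_i=|d_i/\bar d_i-1|+|m/\bar m-1|$.
Bernstein's inequality gives
\begin{equation}
\label{eq:bernstein}
\Pr(\eta_i>u)\le4\exp\big(-c\,d_*\min(u,u^2)\big),\qquad u>0.
\end{equation}
When $\eta_i\le1/2$, we have $|\xi_i-1|+|\gamma_i-1|\le C\eta_i$.

Call node $i$ \emph{atypical} if $\eta_i>u_0\coloneqq C_1r_n$, and put $\eta_i^+=\eta_i\ind\{\eta_i>u_0\}$.
The constant $C_1$ is chosen below, after which $C_0$ is taken large enough that $u_0\le1/2$.
Let $L^-$ be the matrix \eqref{eq:entries} with $\xi_i$ and $\gamma_i$ replaced by $1$ at every atypical node.
On the event $\{\max_i\eta_i\le1/2\}$,
\begin{equation}
\label{eq:Ebound}
|(L_\alpha-L^-)_{ij}|\le C_2b\,(\eta_i^++\eta_j^+),
\end{equation}
where $C_2$ depends only on $\alpha$.

Put $\zeta_i=C_2\kappa^2\eta_i^+$ and $r=2Kp+2$.
By the Cauchy--Schwarz inequality and \eqref{eq:bernstein},
\[
\Lp[r]{\zeta_i}\le C_2\kappa^2\Lp[2r]{\eta_i}\Pr(\eta_i>u_0)^{1/(2r)}\le Cd_*^{-1/2}\kappa^{2-cC_1^2/(2r)} .
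\]
Since $\kappa\ge e$ and $\kappa d_*\ge n$, we can choose $C_1$ so that $\Lp[r]{\zeta_i}\le n^{-1/2}$.
Define the event
\[
\mathcal G\coloneqq\Big\{\max_i\eta_i\le1/2,\ \max_i\zeta_i\le1\Big\}.
\]
By \eqref{eq:bernstein} and Markov's inequality, if $C_0$ is large enough then
\begin{equation}
\label{eq:good}
\Pr(\mathcal G^c)\le4ne^{-cd_*/4}+n^{1-r/2}\le5n^{-Kp}.
\end{equation}
In view of \eqref{eq:trivial}, the event $\mathcal G^c$ contributes at most $Cb\le C\sigma r_n$ to the norm in Theorem~\ref{thm:approx}.
On $\mathcal G$, we have
\begin{equation}
\label{eq:split}
L_\alpha=Y+E+(L^--Y),\qquad\text{where}\quad E\coloneqq(L_\alpha-L^-)\,\ind\{\mathcal G\}.
\end{equation}

\subsection{Bounding the Two Perturbations}

\emph{Typical nodes.}
Signflipping commutes with multiplication by diagonal matrices, and all the factors appearing in $L^-$ are within $Cu_0$ of one.
Hence
\[
\op{R\circ(L^--Y)}\le Cu_0\big(\op{R\circ WAW}+\op{R\circ WQW}\big).
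\]
Both matrices on the right have independent centered entries bounded by $b$, and their variance profiles have row sums at most $\sigma^2$.
By Theorem~\ref{thm:edge} with $t=2\sigma$, Lemma~\ref{lem:talagrand}, and \eqref{eq:scales}, each of their norms is at most $C\sigma(1+r_n)\le C\sigma$ in $\mathsf L_p$.
Thus
\begin{equation}
\label{eq:typical}
\Lp{\op{R\circ(L^--Y)}}\le C\sigma r_n .
\end{equation}

\emph{Atypical nodes.}
The function $\Phi(s)=\op{R\circ(Y+sE)}$ is convex, so
\[
\Phi(\pm1)-\Phi(0)\le\kappa^{-2}\big(\Phi(\pm\kappa^2)-\Phi(0)\big),\qquad\Phi(0)-\Phi(1)\le\Phi(-1)-\Phi(0).
\]
It follows that
\begin{equation}
\label{eq:convex}
|\Phi(1)-\Phi(0)|\le\kappa^{-2}\Big[(\Phi(\kappa^2)-\tau_Y)_++(\Phi(-\kappa^2)-\tau_Y)_++|\Phi(0)-\tau_Y|\Big].
\end{equation}
By \eqref{eq:scales} and \eqref{eq:Ebound}, Lemma~\ref{lem:crude} applies to the matrices $Y/\tau_Y$ and $\pm\kappa^2E/\tau_Y$, with $a=d_*^{-1/2}$ and the vector $\zeta\,\ind\{\mathcal G\}$.
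The first two terms in the bracket therefore have $\mathsf L_p$ norms at most $C\tau_Yd_*^{-1/2}\kappa^{3/2}$.
By \eqref{eq:twosided} applied to $R\circ Y$, the third has $\mathsf L_p$ norm at most $C\tau_Yd_*^{-1/2}\sqrt{\log\kappa}$.
Hence \eqref{eq:convex} gives
\[
\Lp{\op{R\circ(Y+E)}-\op{R\circ Y}}\le C\tau_Yd_*^{-1/2}\le C\sigma r_n .
\]
Together with \eqref{eq:split} and \eqref{eq:typical}, this proves Theorem~\ref{thm:approx}. \qed

% =========================
\section{Proofs of Theorems~\ref{thm:flip} and~\ref{thm:main} and Corollary~\ref{cor:dcsbm}}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
The matrices $N$ and $R\circ(S+N)$ have independent centered entries bounded by $b$.
Their variance profiles are $V_N$ and $V_N+S\circ S$.
Since $b\le\tau_N/\sqrt{d_*}$ and $\log(e+n/d_*)\le2\log(en/d_*)$, the moment bound follows from \eqref{eq:twosided}.
Lemma~\ref{lem:tau}(b) and (c) give $\Delta\le\tau(S\circ S)\le2\|S\|_{2,\infty}$.
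Under the last hypothesis, $S\circ S\le\gamma V_N$ entrywise, so Lemma~\ref{lem:tau}(a) gives $\Delta\le(\sqrt{1+\gamma}-1)\tau_N\le\gamma\tau_N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi_A=\E[\chi^{(1)}\mid A]$.
By Jensen's inequality and Theorems~\ref{thm:approx} and~\ref{thm:flip},
\begin{equation}
\label{eq:condmean}
\Lp{\chi_A-\op N-\Delta}\le\Lp{\chi^{(1)}-\op N-\Delta}\le C\sigma r_n .
\end{equation}
Given $A$, Lemma~\ref{lem:talagrand} shows that each $\chi^{(t)}-\chi_A$ has sub-Gaussian norm at most $C\|L_\alpha\|_{\max}$.
The largest of these $T$ variables in absolute value thus has conditional $\mathsf L_p$ norm at most $C\|L_\alpha\|_{\max}\sqrt{\log(eT)}$.
By \eqref{eq:entries}, we have $\|L_\alpha\|_{\max}\le Cb$ on $\mathcal G$, so \eqref{eq:trivial} and \eqref{eq:good} give $\Lp{\|L_\alpha\|_{\max}}\le Cb$.
Any quantile lies between the smallest and the largest $\chi^{(t)}$.
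Therefore
\[
\Lp{\bar\chi-\chi_A}\le Cb\sqrt{\log(eT)}\le C\sigma\sqrt{\log(eT)/d_*}.
\]
Adding this to \eqref{eq:condmean} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dcsbm}]
Under \eqref{eq:dcsbm}, we have $\bar d_i=q_i(q'\one)(1+O(n^{-1/2}))$ and $2\bar m=(q'\one)^2(1+O(n^{-1/2}))$, uniformly in $i$.
Hence
\[
w_i=n^{-1/4}q_i^{-\alpha}\big(1+O(n^{-1/2})\big),\qquad|P_{ij}-Q_{ij}|=O(n^{-1/2}).
\]
For large $n$, the probabilities $P_{ij}$ are bounded away from $0$ and $1$.
Thus $\sigma\asymp\tau_N\asymp1$ and $d_*\asymp n$, and Assumption~\ref{assump} holds.
Theorem~\ref{thm:flip} gives $\Delta=O(1/n)$ and $\Lp{\op N}=O(1)$.
The formula for $w_i$ gives $\op{\tilde N_\alpha-N}\le Cn^{-1/2}\op N$.
The corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

% =========================
\section{Proof of Theorem~\ref{thm:optimal}}
\label{app:optimal}

\subsection{A Core with a Small Periphery}

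We prove part (a).
All implicit constants are universal, and we take $n/\delta$ and $\delta/\log n$ to be larger than a suitable constant.
Let
\[
k=\lceil(n/\delta)^{1/4}\rceil,\qquad n_0=n-k,\qquad\pi=\delta/n_0\le1/4,\qquad\rho=k/\sqrt n\le2(\delta/n)^{1/4}\delta^{-1/2}.
\]
Split the nodes into a periphery of size $k$ and a core of size $n_0$.
Let $P_{ij}$ be $1$ within the core, $0$ within the periphery, and $\pi$ between the two.
Below, $i$ and $l$ denote peripheral nodes and $j$ denotes a core node.

The degrees $d_i$ are independent $\operatorname{Binomial}(n_0,\pi)$ variables with mean $\delta$.
For every realization of the graph, and also in expectation,
\begin{equation}
\label{eq:core}
d_j=n_0\big(1+O(k/n)\big),\qquad2m=n_0^2\big(1+O(k/n)\big).
\end{equation}
Hence $w_iw_j=\delta^{-1/2}(1+O(k/n))$, $w_j^2\asymp n^{-1/2}$, and $w_iw_lQ_{il}\asymp\delta n^{-3/2}$.
Substituting into \eqref{eq:params} gives $b\asymp\delta^{-1/2}$ and $\sigma\asymp1$.
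The peripheral rows of $V_N$ sum to $(1-\pi)(1+O(k/n))$, so $\tau_N\asymp1$ and $d_*\asymp\delta$.

\emph{The noise floor is large.}
The squared norm of row $i$ of $N$ is
\[
\big(1+O(k/n)\big)\big[1-\pi+(1-2\pi)(d_i/\delta-1)\big].
\]
Slud's inequality \cite{slud} states that for $\pi\le1/4$ and every integer $u\in[\delta,n_0]$, the probability $\Pr(d_i\ge u)$ is at least the standard normal upper tail at $(u-\delta)/\sqrt{\delta(1-\pi)}$.
For $u=\lceil\delta+\frac12\sqrt{\delta\log k}\rceil$, this argument is at most $\sqrt{\log k}$, so the tail is at least $1/k$.
With probability at least $1-1/e$, some peripheral degree is therefore at least $u$, and then
\begin{equation}
\label{eq:Nlarge}
\op N\ge\sqrt{1-\pi}+c\sqrt{(\log k)/\delta}-C\rho .
\end{equation}

\emph{The signflipped norm is small.}
Let $\mathcal F$ be the event that every peripheral degree satisfies $\delta/2\le d_i\le2\delta$ and $|d_i-\delta|\le10\sqrt{k\delta}$.
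The Bernstein and Chebyshev inequalities give $\Pr(\mathcal F)\ge0.9$.
On $\mathcal F$, put $\pi_i=d_i/n_0=\pi+O(\rho)$, and define the $k\times n_0$ matrix
\[
B_{ij}\coloneqq(A_{ij}-\pi_i)/\sqrt{d_i}.
\]
By \eqref{eq:core}, the entries of $L_{1/2}$ are $O(kn^{-3/2})$ within the core and $O(\delta n^{-3/2})$ within the periphery.
Each row of the block between the periphery and the core differs from the corresponding row of $B$ by $O(k/n)$ in Euclidean norm.
All three errors are $O(\rho)$ in Frobenius norm, which is unchanged by signflipping.
Hence
\[
\op{R\circ L_{1/2}}\le\op{R\circ B}+C\rho,
\]
where on the right $R$ denotes the corresponding block of signs.

The diagonal entries of $(R\circ B)(R\circ B)'$ equal $1-\pi_i$.
On $\mathcal F$, the $(i,l)$ entry for $i\ne l$ has second moment, given $A$, equal to
\[
\sum_jB_{ij}^2B_{lj}^2\le C\delta^{-2}\sum_j(A_{ij}+\pi^2)(A_{lj}+\pi^2).
\]
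The right side has expectation at most $C/n$.
By Markov's inequality, the off-diagonal part has Frobenius norm at most $C\rho$, except on a subset of $\mathcal F$ of probability at most $0.1$.
Thus, with probability at least $0.8$,
\begin{equation}
\label{eq:Lsmall}
\op{R\circ L_{1/2}}\le\sqrt{1-\pi}+C\rho .
\end{equation}

The bounds \eqref{eq:Nlarge} and \eqref{eq:Lsmall} hold together with probability at least $1/4$.
We have $\log k\ge\frac18\log(en/\delta)$, while $\rho\sqrt\delta$ is as small as we like when $n/\delta$ is large.
This proves part (a).

The same example shows that the logarithm in Theorem~\ref{thm:edge} is needed.
Let $s_1^2$ and $s_2^2$ be the row sums of $V_N$ on the periphery and on the core.
Taking $x_i=1/s_2$ and $x_j=1/s_1$ in \eqref{eq:tau} gives $\tau_N\le s_1+s_2\le\sqrt{1-\pi}+C\rho$.
Then \eqref{eq:Nlarge} and Lemma~\ref{lem:talagrand} yield $\E\op N-\tau_N\ge cb\sqrt{\log(n/\delta)}$.

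\subsection{The Dense Blockmodel}

We prove part (b).
In \eqref{eq:dcsbm}, take one community, $q_i=1/2$ for all $i$, and $M_{11}=\mu$, where $\mu>0$ is a constant.
Then $P=Q$, so $\Delta=0$, and a direct computation gives
\[
N=(1+\mu/\sqrt n)^{-\alpha}\,\tilde N_\alpha .
\]
For fixed $\mu$ and all large $n$, every edge probability lies in $[1/4,1/2]$.
Theorems~\ref{thm:edge} and~\ref{thm:main} therefore give
\[
\E\op{\tilde N_\alpha}\ge c,\qquad\E\big|\op{R\circ L_\alpha}-\op N\big|\le Cn^{-1/2},
\]
with constants that depend on $\alpha$ but not on $\mu$.
Hence, for all large $n$,
\[
\E\big|\op{R\circ L_\alpha}-\op{\tilde N_\alpha}\big|\ge\big(c|\alpha|\mu/2-C\big)\,n^{-1/2}.
\]
Choosing $\mu$ sufficiently large completes the proof. \qed

\end{document}
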